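\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\lf}{{\leftarrow}}
\newcommand{\rt}{{\rightarrow}}
\begin{document}

\title{Intersections of Invariant Submanifolds of the Darboux-KP Chain and
Lattices Attached to Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Intersections of the invariant submanifolds $\cS_l^n$ of the Darboux-KP chain
are described for any family of pairs $(n,l+1)$ which are not all proportional.
The family determines a convex polygon, and the polygon determines an explicit
differential-difference system with a Lax representation. It is proved that,
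up to a Darboux transformation, every point of the intersection comes from this
system, and that the subvariety so obtained has as many independent fields as
the area of the polygon. A double intersection $\cS_l^n\cap\cS_{l'}^{n'}$ is
shown to be irreducible, with exactly $(l+1)(l'+1)$ fields. The lattices
constructed by Svinin correspond to rectangles with a side of length one. All
inclusions between the subvarieties attached to polygons are determined.
\end{abstract}

\section{Introduction}

The Darboux-KP (DKP) chain of Magri, Pedroni and Zubelli \cite{mpz} is a
two-sided sequence of KP solutions in which neighbours are linked by a Darboux
map. Svinin \cite{sv1}, \cite{sv2} found its invariant submanifolds $\cS_l^n$.
He showed that $\cS_0^n$ carries an extension of the discrete KP hierarchy and
that $\cS_0^n\cap\cS_{l-1}^{ln-r}$ carries a lattice with $l$ fields and a Lax
pair. The Volterra, Toda and Bogoyavlenskii lattices arise in this way. His
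method uses the first order linear equation on $\cS_0^n$ to replace derivatives
by shifts, so one lower index has to vanish. The lattices in the later papers
\cite{sv3}, \cite{sv4} come from the same class. On triple intersections we know
only the remark in \cite{sv3} that $\cS_0^1\cap\cS_0^2\cap\cS_0^3$ is trivial.

Here we allow any number of submanifolds and any lower indices $l\geq0$. Let
$V$ be a set of pairs $(n,l+1)$ generating a subgroup $\Gamma$ of finite index
in $\dZ^2$. The intersection is governed by the polygon
\begin{equation}
\Delta_V=\operatorname{conv}\{\rho\in\operatorname{Hom}(\Gamma,\dZ):\
0\leq\rho(n,l+1)\leq l+1\ \text{on }V\}.
\label{DV}
\end{equation}
Section 2 fixes the setting. In Section 3 we attach a polygon to every point of
the intersection. We show that a Darboux transformation brings the point to a
normal form, called tidy, in which all its Lax operators factor compatibly.

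In Section 4 we construct a lattice and an irreducible invariant subvariety for
every admissible polygon. We prove that the number of fields equals the area,
and find all inclusions between these subvarieties (Theorem 1). In Section 5 we
prove that all tidy points of an intersection come from the single lattice of
$\Delta_V$ (Theorem 2), and that they are dense in a double intersection
(Theorem 3). The examples include a triple intersection with a hexagon and four
fields.

Several ideas are borrowed. Tidiness and its use for commuting automorphisms
are modelled on the work of Willis \cite{wi} on totally disconnected groups.
The equation on one quadrilateral is a known form of the semi-discrete Toda
lattice; Adler \cite{ad} derives it and its 3D-consistency by factoring
differential operators. Polygons, with the area as a dimension, classify the
finite-dimensional systems of Goncharov and Kenyon \cite{gk}, which Fock and
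Marshakov \cite{fm} related to affine Weyl groups. To compare different polygons
we use a theorem of He \cite{he}, stated in 4.4.

\section{Darboux-KP chain}

\noindent
{\bf 2.1. Wave functions and invariant submanifolds.}

Coefficients are taken in a field $K\supset\dC$ with a derivation
$\partial=\partial/\partial x$ and an automorphism $\sigma$, the shift
$i\to i+1$. They are $\dC$-linear and commute. We enlarge $K$ when necessary.
The phase space of the DKP chain consists of pairs $h=z+O(z^{-1})$, $a=z+O(1)$
in $K((z^{-1}))$ with $\partial a=a(\sigma h-h)$. The flows are
\[
\partial_ph=\partial H^{(p)},\qquad \partial_pa=a(\sigma H^{(p)}-H^{(p)}),
\]
where $H^{(p)}=z^p+O(z^{-1})$ lies in $\mathcal{H}_+=K[\partial+h]\cdot1$.
Adjoining the coefficients of $\log\psi$ as indeterminates, one can write
\[
h=z+\partial\psi/\psi,\qquad a=z\,\sigma\psi/\psi,\qquad
\psi=1+\psi_1z^{-1}+\psi_2z^{-2}+\dots
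\]
From now on a {\it point} is such a series $\psi$. Put
\[
D=\partial+z,\qquad U=K[D]\psi=\psi\mathcal{H}_+,\qquad
T_v=z^d\sigma^n\quad\text{for }v=(n,d)\in\dZ^2 .
\]
The operators $T_v$ commute with each other and with $D$. The flows take the
form $(\partial_p+z^p)\psi\in U$. We also regard $d$ as a linear function of
$v$.

A vector $v=(n,l+1)$ with $l\geq0$ is called a {\it label}; the value $n=0$ is
allowed. In \cite{sv2} the submanifold $\cS_l^n$ is defined by
$z^{l-n+1}a^{[n]}\in\mathcal{H}_+$, where $a^{[n]}=z^n\sigma^n\psi/\psi$. In our
notation this reads
\[
\cS_v=\cS_l^n=\{\psi:\ T_vU\subset U\}.
\]
Throughout, $V$ is a set of labels generating a subgroup $\Gamma$ of finite
index in $\dZ^2$, and $\cS_V=\bigcap_{v\in V}\cS_v$.

\medskip\noindent
{\bf 2.2. Number of fields.}

Subvarieties are defined by polynomial equations in the
$\sigma^i\partial^j\psi_k$. The closure of one point is irreducible. That point
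is called generic, and the other points of the closure are its specializations.

Let $K_\psi$ be the field generated by all $\sigma^i\partial^j\psi_k$. The
{\it number of fields} of $\psi$ is the difference transcendence degree of
$K_\psi$ over $\dC$, that is, the largest number of elements all of whose shifts
are algebraically independent. This degree is additive in towers \cite{co}. In
particular, it does not change in an extension of finite ordinary transcendence
degree, or in an increasing union of such extensions. Hence $(h,a)$ gives the
same number as $\psi$. For a subvariety we take the supremum over its points,
which is attained at a generic point if there is one.

{\sc Remark 1.} Taking coefficients in a field is the usual convention of
difference algebra. It covers, for instance, solutions meromorphic in $x$ and
$i$. We make no claim about solutions whose coefficients generate a ring with
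zero divisors.

\medskip\noindent
{\bf 2.3. Darboux transformations.}

Let $U'\subset K((z^{-1}))$ be a $K[D]$-module commensurable with $U$, that is,
$U\cap U'$ has finite codimension in both. Degrees in $z$ are bounded below on
$U'$. Cancelling leading terms shows that $U'=K[D]\varphi$, where $\varphi$ is
the unique monic element of least degree. For nested modules the codimension is
the difference of these least degrees. The point
$\psi'=z^{-\deg\varphi}\varphi$ is called a {\it Darboux transform} of $\psi$
(cf.\ \cite{hl}). Put
\[
\delta(v)=\dim U/(U\cap T_vU).
\]
This function is subadditive, and $\psi\in\cS_v$ if and only if $\delta(-v)=0$.
In that case $\delta(v)=d(v)$. Thus $\delta$ is finite on $\Gamma$ for
$\psi\in\cS_V$. A Darboux transformation changes it by a bounded amount.

Pseudodifferential operators act on $K((z^{-1}))$, with $\partial$ acting as $D$,
and $T_v\psi=R_v\psi$ for a unique such operator $R_v$. We have
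\begin{equation}
\delta(-v)=\dim(U+T_vU)/U=\operatorname{rank}\{(\partial^kR_v)_-:\ k\geq0\},
\label{rank}
\end{equation}
where the minus denotes the part with negative powers of $\partial$. So
$\delta$ does not increase under specialization and does not change under
extension of $K$. If $R_v$ has constant coefficients, (\ref{rank}) is the rank
of a Hankel matrix. By Kronecker's theorem it equals the degree of the reduced
denominator if $R_v$ is rational, and is infinite otherwise.

{\sc Definition.} A point of $\cS_V$ is {\it tidy} if $\delta(kv)=k\delta(v)$
for all $v\in\Gamma$ and $k\geq1$.

Thus there are no cancellations between numerators and denominators when the
transformations $R_v$ are iterated.

\section{The polygon of a point}

\noindent
{\bf 3.1. Admissible polygons.}

Let $\Gamma^*=\operatorname{Hom}(\Gamma,\dZ)$, viewed inside the dual of
$\mathbb{R}^2$. Areas and determinants are normalized by $\Gamma^*$. A centrally
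symmetric convex polygon $\Delta$ with vertices in $\Gamma^*$ is
{\it admissible} if $0$ and $d$ are opposite vertices. The segment $[0,d]$ is
allowed. If $\rho_1,\dots,\rho_s$ are the sides leading from $0$ to $d$, then
\[
\Delta=\sum_j[0,\rho_j],\qquad \sum_j\rho_j=d,\qquad
\area\Delta=\sum_{j<k}|\det(\rho_j,\rho_k)|.
\]
The $\rho_j$ are pairwise non-proportional, and they are all positive on some
primitive vector $\gamma\in\Gamma$. The support function of $\Delta$ is
\[
\delta_\Delta(v)=\sum_j\max(\rho_j(v),0).
\]
The polygon (\ref{DV}) is admissible. Indeed, it is symmetric under
$\rho\to d-\rho$, and the value of $\rho$ on the sum of two independent labels
from $V$ is least only at $\rho=0$.

\medskip\noindent
{\bf 3.2. Decomposition by slopes.}

Fix $\psi\in\cS_V$. Choose finitely many labels in $V$ generating $\Gamma$, and
write their sum as $c\gamma$, where $c\geq1$ and $\gamma$ is primitive in
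$\Gamma$. Complete $\gamma$ to a basis $\gamma,u$ and put
\[
t=T_\gamma,\qquad S=T_u,\qquad U_0=\sum_{k=0}^{c-1}t^kU,\qquad
M=\bigcup_kt^{-k}U_0 .
\]
Then $tU_0\subset U_0$ has codimension $d(\gamma)$, and $\bigcap_kt^kU_0=0$. For
any $v\in\Gamma$ and large $k$, the vectors $kc\gamma\pm v$ are sums of labels
from $V$. Hence $t^{kc}U\subset T_vU\subset t^{-kc}U$. It follows that $D$ and
all $T_v$, $v\in\Gamma$, act continuously on the completion
$\widehat M=\varprojlim M/t^kU_0$. Closures in $\widehat M$ are marked by hats.

The completion is a left vector space of dimension $d(\gamma)$ over the skew
field $F=K((t))$, and $S$ is semilinear. Let
$\val e=\max\{k:e\in t^k\widehat U_0\}$, and denote the $t$-adic valuation on $F$
in the same way. A {\it block} of an $F$-subspace $M'$ is a $K$-subspace lying
between $M'\cap t^k\widehat U_0$ and $M'\cap t^{-k}\widehat U_0$ for some $k$.
Every block of $\widehat M$ is the closure of its intersection with $M$, and this
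correspondence preserves codimensions. If $T_vM'=M'$, the {\it index}
\[
\dim L/(L\cap T_vL)-\dim T_vL/(L\cap T_vL)
\]
does not depend on the block $L$ of $M'$ and is additive in $v$.

The next statement is a version of the Dieudonn\'e--Manin decomposition (see
\cite[Ch.~14]{ke}). Since $F$ is not commutative, we give a proof.

{\sc Proposition 1.}
{\it There is a decomposition $\widehat M=M_1\oplus\dots\oplus M_s$ into nonzero
$F$-subspaces, stable under $D$ and all $T_v$, $v\in\Gamma$, with the following
properties. The indices $\rho_j(v)$ of $T_v$ on $M_j$ are the sides of an
admissible polygon $\Delta(\psi)$, and, uniformly in nonzero $e\in M_j$,}
\begin{equation}
\val T_{kv}e-\val e=k\,\rho_j(v)/\rho_j(\gamma)+o(k).
\label{growth}
\end{equation}

{\sc Proof.} For real $\mu$, let $M^{>\mu}$ and $M^{<\mu}$ consist of those $e$
for which $\val S^ke-k\mu\to+\infty$ as $k\to+\infty$ and as $k\to-\infty$,
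respectively. They are $F$-subspaces stable under $S$. They are also stable under
$D$, which commutes with $S$ and does not decrease $\val$.

For a nonzero $S$-stable $F$-subspace $M'$, put
$\nu_k=\min(\val S^ke-\val e)$ over nonzero $e\in M'$. The minimum is attained on
a fixed $K[[t]]$-basis of $M'\cap\widehat U_0$, and
$\nu_{k+k'}\geq\nu_k+\nu_{k'}$. By Fekete's lemma, as $k\to+\infty$,
\[
\mu_+=\lim\frac{\nu_k}{k}=\sup\frac{\nu_k}{k}\ \leq\
\mu_-=\lim\frac{-\nu_{-k}}{k}=\inf\frac{-\nu_{-k}}{k}.
\]
Thus $M'\subset M^{>\mu}$ if and only if $\mu<\mu_+$, and $M'\subset M^{<\mu}$ if
and only if $\mu>\mu_-$. In particular $M^{>\mu}\cap M^{<\mu}=0$.

Let $\mu$ be irrational. We claim that $M'$ is the sum of its intersections with
$M^{>\mu}$ and $M^{<\mu}$. Given $e\in M'$, take a nonzero skew polynomial
$P\in F[S]$ with $Pe=0$. Give the term $qS^k$ the weight $\val q+k\mu$, and
consider the complete ring of series $\sum_{k\in\dZ}q_kS^k$ whose weights tend to
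infinity. Since $P$ has only one term of least weight, it has an inverse $Q$ in
this ring, given by a geometric series. Truncating $Q$ by powers of $S$, put
\[
E_k=Q_{\geq k}P=1-Q_{<k}P .
\]
The two expressions show that $E_k$ is a Laurent polynomial. The vector $e'=E_ke$
does not depend on $k$, because $E_k-E_{k+1}=q_kS^kP$. Both $E_k$ for $k>0$ and
$1-E_k$ for $k<0$ involve only the powers $S^i$ with $k\leq i<k+\deg P$, and
their weights tend to infinity with $|k|$. Applying them to $e$ and then applying
$S^{-k}$, we get $e'\in M^{<\mu}$ and $e-e'\in M^{>\mu}$. The claim follows.

Split $\widehat M$ in this way as long as possible. On each final summand the
interval $[\mu_+,\mu_-]$ contains no irrational number, so it is one rational
point. Collect the summands with the same point $\mu_j$ into $M_j$. Since
$\nu_k\leq\val S^ke-\val e\leq-\nu_{-k}$, the left side of (\ref{growth}) is
$k(\alpha\mu_j+\beta)+o(k)$ for $v=\alpha u+\beta\gamma$. If
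$\alpha\mu_j+\beta=0$, then $k\rho_j(v)=o(k)$, so $\rho_j(v)=0$. Also
$\rho_j(\gamma)=\dim_FM_j>0$. Hence
$\rho_j(v)=\rho_j(\gamma)(\alpha\mu_j+\beta)$. Finally, $\sum\rho_j(v)$ is the
index of $T_v$ on $\widehat M$, which is $d(v)$. $\Box$

The summands are characterized by (\ref{growth}), so the decomposition is
compatible with extensions of $K$.

\medskip\noindent
{\bf 3.3. Tidy points.}

{\sc Proposition 2.}
{\it Let $\psi\in\cS_V$ and $\Delta=\Delta(\psi)$.

1) For $v\in\Gamma$ one has $\lim\delta(kv)/k=\delta_\Delta(v)$. Moreover
$\Delta\subset\Delta_V$, and $\psi$ has a tidy Darboux transform in $\cS_V$.

2) Let $L$ be a block of $\widehat M$ with
$\dim L/(L\cap T_vL)=\delta_\Delta(v)$ on $\Gamma$. Then $L=\bigoplus L_j$, where
$L_j=L\cap M_j$, and}
\begin{equation}
T_vL_j\subset L_j\quad\text{whenever}\quad\rho_j(v)\geq0 .
\label{mono}
\end{equation}

{\sc Proof.} 1) Let $v_j$ generate $\ker\rho_j\subset\Gamma$, and put
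$L^{(k)}=\sum_{|i|\leq k}T_{iv_j}(\widehat U\cap M_j)$. By (\ref{growth}),
$\dim L^{(k)}/L^{(0)}=o(k)$. Hence $L^{(k+1)}=L^{(k)}$ for some $k$, and this
block is invariant under $T_{\pm v_j}$. Again by (\ref{growth}),
$L_j=\sum_{\rho_j(v)\geq0}T_vL^{(k)}$ is a block of $M_j$. It is $D$-stable and
satisfies (\ref{mono}).

The module $U'=M\cap\bigoplus L_j$ gives a Darboux transform $\psi'$ whose
function $\delta$ equals $\delta_\Delta$ on $\Gamma$. This proves the limit
formula. For $v\in V$ we have $\delta(-kv)=0$, so $\delta_\Delta(-v)=0$. This
means that $\psi'\in\cS_V$ and that all $\rho_j$ are nonnegative on $V$. Since
their sum is $d$, we get $\Delta\subset\Delta_V$.

2) Fix $v$, let $\pi$ be the projection onto $M_+=\bigoplus_{\rho_j(v)>0}M_j$,
and let $L_+=L\cap M_+$. The map
\[
L_+/(L_+\cap T_{kv}L_+)\longrightarrow L/(L\cap T_{kv}L)
\]
is injective. The dimension on the left is at least the index on $M_+$, which is
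$\delta_\Delta(kv)$. So the map is onto, and $\pi L\subset L_++T_{kv}\pi L$. For
large $k$, (\ref{growth}) gives $T_{kv}\pi L\subset L_+$. Thus $\pi L\subset L$.
Each projection onto a single $M_j$ is a difference of two projections of this
kind, so $L=\bigoplus L_j$. Now $\dim L_j/(L_j\cap T_vL_j)\geq\max(\rho_j(v),0)$,
and the sum of these inequalities is an equality. Hence each is an equality,
which is (\ref{mono}). $\Box$

{\sc Remark 2.} If $\psi$ solves all flows of the chain, the operators
$\partial_p+z^p$ preserve $U$ and commute with $T_v$. They then preserve $U'$ for
the same reason as $D$ does. So $\psi'$ also solves all flows.

For $m\in\dZ^s$ put $|m|=\sum m_j$. Let $\epsilon_j$ be the unit vectors, and let
$\rho(v)=(\rho_1(v),\dots,\rho_s(v))$. Consider the linear problem
\begin{equation}
\begin{gathered}
\varphi(m)=z^{|m|}\bigl(1+w(m)z^{-1}+\varphi_2(m)z^{-2}+\dots\bigr),\\
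\varphi(m+\epsilon_j)=\bigl(D+w(m+\epsilon_j)-w(m)\bigr)\varphi(m),\\
\varphi(m+\rho(v))=T_v\varphi(m),\qquad v\in\Gamma .
\end{gathered}
\label{LP}
\end{equation}

{\sc Proposition 3.}
{\it If $\psi$ is tidy, then over an extension of $K$ the problem (\ref{LP}) for
$\Delta(\psi)$ has a solution on $\dZ^s$ with $\varphi(0)=\psi$.}

{\sc Proof.} Apply Proposition 2 to $L=\widehat U$. Choose a basis $u_j,v_j$ of
$\Gamma$ with $\rho_j(v_j)=0$ and $\rho_j(u_j)>0$. The space
$G_j=L_j/T_{u_j}L_j$ has dimension $\rho_j(u_j)$. We need a complete flag in it
stable under $D$ and $T_{v_j}$. Let $n\geq0$ be the first coordinate of $v_j$.
For a column $g$ of basis vectors write $Dg=Cg$ and $T_{v_j}g=Bg$. Commutativity
means $\partial B+BC=\sigma^n(C)B$.

If $n>0$, adjoin matrices of indeterminates $Y_0,\dots,Y_{n-1}$ and put
\[
\partial Y_i=-Y_i\sigma^i(C),\qquad \sigma Y_i=Y_{i+1},\qquad Y_n=Y_0B^{-1}.
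\]
The relation between $B$ and $C$ shows that $\partial$ and $\sigma$ still
commute. The basis $Y_0g$ is killed by $D$ and fixed by $T_{v_j}$, so it gives a
flag. If $n=0$, adjoin $Y_i$ for all $i\in\dZ$, subject to the first two rules,
and pass to the algebraic closure. In the basis $Y_0g$ the linear operator
$T_{v_j}$ has a $\partial$-constant matrix. Triangularizing it over the constants
gives a flag.

Translating the flag by powers of $T_{u_j}$, we obtain $D$-stable blocks
$L_{j,k}\supset L_{j,k+1}$, $k\in\dZ$, with codimension one, $L_{j,0}=L_j$ and
$T_vL_{j,k}=L_{j,k+\rho_j(v)}$. The monic generators $\varphi(m)$ of the modules
$M\cap\bigoplus_jL_{j,m_j}$ satisfy (\ref{LP}). $\Box$

\section{Integrable lattices}

\noindent
{\bf 4.1. The lattice of a polygon.}

Let $\Delta$ be admissible, with area $f>0$. We select a surface in $\dZ^s$ by de
Bruijn's grid method \cite{db}. Draw in the plane all lines
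\[
\rho_j(\xi)+\theta_j\in\dZ,\qquad j=1,\dots,s,
\]
where $\theta_j\in(0,1)$ are such that no three lines meet. Identify a cell of
this arrangement with the vector $m$ given by
$m_j=\lfloor\rho_j(\xi)+\theta_j\rfloor$. Let $\Sigma\subset\dZ^s$ be the set of
cells; it contains $0$. Translation by $v\in\Gamma$ acts on $\Sigma$ by
$m\to m+\rho(v)$.

Take a primitive $\gamma$ with all $\rho_j(\gamma)>0$ as the upward direction.
No line is vertical. Each crossing is surrounded by four cells
$\dn,\lf,\rt,\up$, lying below, to the left, to the right and above. We shall use
three elementary facts.

(a) There are $\sum_{j<k}|\det(\rho_j,\rho_k)|=f$ crossings modulo $\Gamma$.
Sending a cell to its rightmost vertex is a bijection, so there are also $f$
cells modulo $\Gamma$.

(b) A vertical line avoiding the crossings meets exactly one cell with any given
$|m|$. Hence these cells form one two-sided infinite chain, in which neighbours
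are the cells $\lf,\rt$ of a crossing. Consecutive upper neighbours of a cell $m$
are the cells $\lf,\rt$ of a crossing with $\dn=m$.

(c) A generic segment from $m$ to $m'$ crosses $|m'_j-m_j|$ lines of the $j$-th
family. It crosses them all from below if $m'_j>m_j$, and all from above if
$m'_j<m_j$.

From now on, {\it the linear problem of $\Delta$} means (\ref{LP}) for cells and
for pairs of cells with a common edge. Its compatibility conditions, one at each
crossing, are
\begin{equation}
\begin{gathered}
\partial(w_\lf-w_\rt)=(w_\lf-w_\rt)(w_\lf+w_\rt-w_\dn-w_\up),\\
w(m+\rho(v))=\sigma^nw(m),\qquad v=(n,d)\in\Gamma .
\end{gathered}
\label{lat}
\end{equation}
By (a), this is a system of $f$ differential-difference equations for $f$ fields.
As in Examples 6 and 7 of \cite{sv2}, it is in general not solved for the
derivatives. Subtracting two equations of (\ref{LP}) gives
\begin{equation}
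\varphi_\lf-\varphi_\rt=y\,\varphi_\dn,\qquad y=w_\lf-w_\rt .
\label{three}
\end{equation}

Below, $(0,r)$ and $(n_0,d_0)$ form a basis of $\Gamma$ with $r,n_0>0$, and
$m^\circ=\rho(0,r)$.

{\sc Proposition 4.}
{\it Every solution of (\ref{lat}), after a common function is added to all
$w(m)$, comes from a solution of the linear problem over an extension of $K$.}

{\sc Proof.} Attach the operator $\partial+w(m')-w(m)$ to an upward step
$m\to m'$, and its inverse to the reverse step. By (\ref{lat}), the product
$R(m)$ along a path from $0$ to $m$ does not depend on the path, and
$R(m+\rho(v))=\sigma^n(R(m))R(\rho(v))$. Put $Q=R(m^\circ)$ and
$G=R(\rho(n_0,d_0))$. Then $\sigma^{n_0}(Q)G=GQ$, and
$Q=\partial^r+O(\partial^{r-2})$ because $w(m^\circ)=w(0)$.

Adjoin indeterminates $\psi_k(i)$, $0\leq i<n_0$. The equations
$\sigma^i(Q)\psi(i)=z^r\psi(i)$ express $r\,\partial\psi_k(i)$ through lower
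coefficients, and so define $\partial$. Put $\sigma\psi(i)=\psi(i+1)$, where
$\psi(n_0)=z^{-d_0}G\psi(0)$. The last substitution is triangular, so $\sigma$ is
an automorphism. It commutes with $\partial$ because
$\sigma^{n_0}(Q)\psi(n_0)=z^r\psi(n_0)$. Now $\varphi(m)=R(m)\psi(0)$ solves the
linear problem, with $w(m)$ replaced by $w(m)-w(0)+\psi_1(0)$. $\Box$

{\sc Definition.} $\cX(\Gamma,\Delta)$ is the closure of the set of points
$\varphi(0)$ given by solutions of the linear problem of $\Delta$.

\medskip\noindent
{\bf 4.2. The universal solution.}

{\sc Proposition 5.}
{\it The subvariety $\cX(\Gamma,\Delta)$ is irreducible and invariant under all
flows of the DKP chain. These flows lift to commuting symmetries of the linear
problem.}

{\sc Proof.} Let $\Omega$ be the quotient of $\Sigma\times\dZ$ by
$(m+\rho(v),i)\sim(m,i+n)$ for $v=(n,d)\in\Gamma$. Let $\tilde A$ be the
polynomial ring in variables $\varphi_k(m,i)$, $k\geq1$, indexed by $\Omega$.
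Here $\varphi_1=w$, $\varphi(m)=\varphi(m,0)$, and $\sigma$ shifts $i$. Let $A$ be
the quotient of $\tilde A$ by all shifts of (\ref{three}), that is, of
\[
\varphi_{k+1}(\lf)-\varphi_{k+1}(\rt)=y\,\varphi_k(\dn),\qquad k\geq1 .
\]
The group $\Gamma$ acts freely on the pairs $(|m|,i)$, with finitely many orbits.
So, by (b), $\Omega$ is a disjoint union of finitely many infinite chains.
Eliminating variables along them for $k=2,3,\dots$, we find:
\begin{equation}
\text{$A$ is the polynomial ring in all $w$ and one $\varphi_k$ per chain for each
$k\geq2$.}
\label{free}
\end{equation}

Define a derivation $\partial:\tilde A\to A$, commuting with $\sigma$, by the
second line of (\ref{LP}), using any upper neighbour of $m$. By (b) and
(\ref{three}), the choice does not matter. For
$E=\varphi_\lf-\varphi_\rt-y\varphi_\dn$ one computes over $A$
\[
\partial E=DE=\bigl(y(w_\lf+w_\rt-w_\dn-w_\up)-\partial y\bigr)\varphi_\dn .
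\]
But $E$, and therefore $\partial E$, has smaller degree than $\varphi_\dn$. So
$\partial E=0$, and $\partial$ descends to $A$. We obtain a solution of the linear
problem over the field of fractions of $A$. Every other solution is its image
under a homomorphism of $A$. Hence its series $\varphi(0)$ is a generic point of
$\cX(\Gamma,\Delta)$.

Define $\partial_p:\tilde A\to A$ by
$(\partial_p+z^p)\varphi(m)\in A[D]\varphi(m)$; this determines
$\partial_p\varphi(m)=O(z^{|m|-1})$ uniquely. Then $\partial_pE$ lies in
$A[D]\varphi_\dn$ and has smaller degree than $\varphi_\dn$, so it vanishes. Thus
$\partial_p$ acts on $A$. The module $A[D]\varphi(m)$ is spanned by the series
$\varphi$ along an upward path from $m$, so it is stable under $\partial_p+z^p$.
Therefore it contains $[\partial_p,\partial_q]\varphi(m)$, which again vanishes by
degree. On $\varphi(0)$ these derivations are the flows of the chain, so the
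flows preserve the ideal of this point. $\Box$

{\sc Proposition 6.}
{\it For the universal solution, each point $z^{-|m|}\varphi(m)$ has
$\delta=\delta_\Delta$ on $\Gamma$ and $\delta=\infty$ outside $\Gamma$.}

{\sc Proof.} Put $U(m)=K[D]\varphi(m)$. A step upward replaces this module by a
submodule of codimension one. So (c) gives $\delta\leq\delta_\Delta$ on $\Gamma$.

For the lower bound we specialize. Attach distinct numbers $c_\ell\in\dC$ to the
lines $\ell$, taken modulo translation by $(0,r)$. Let
$g_m(\kappa)=\prod(\kappa+c_\ell)^{\pm1}$, over the lines separating $0$ from $m$,
with the plus sign when $m$ is above $\ell$. Then
$g_{m+m^\circ}=g_mg_{m^\circ}$, and all zeros and poles of $g_{m^\circ}$ are
simple. After adding a common constant to the $c_\ell$, we have
$g_{m^\circ}=\kappa^r+O(\kappa^{r-2})$. Define $\kappa=z+O(z^{-1})$ by
$g_{m^\circ}(\kappa)=z^r$. For any $b_i\in1+z^{-1}\dC[[z^{-1}]]$ with $b_0=1$, the
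formula
\[
\varphi(m,i)\longmapsto b_i\,g_m(\kappa)\,e^{x(\kappa-z)},\qquad0\leq i<n_0,
\]
defines a homomorphism $A\to\dC[x]$ commuting with $\partial$. It cannot increase
the rank (\ref{rank}).

Write $v=v'+(i,k)$ with $v'\in\Gamma$, $0\leq i<n_0$ and $0\leq k<r$. The operator
taking $\varphi(m)$ to $T_v\varphi(m)$ specializes to the operator with constant
coefficients whose symbol, as a series in $\kappa$, is
\[
z^k\,b_i\,g_{m+\rho(v')}/g_m .
\]
If $i=k=0$, the numerator and denominator come from different families of lines,
by (c). So nothing cancels, and the denominator has degree $\delta_\Delta(-v)$. If
$i\neq0$, we can choose $b_i$ to make the symbol irrational. If $i=0$ and
$k\neq0$, it is irrational because $z^k=g_{m^\circ}^{k/r}$ and $g_{m^\circ}$ has a
simple zero. Kronecker's theorem finishes the proof. $\Box$

The labels $v\in\Gamma$ with all $\rho_j(v)\geq0$ generate $\Gamma$, and the
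generic point lies in each of these $\cS_v$. So Section 3 applies to it. It is
tidy, and its polygon is $\Delta$.

\medskip\noindent
{\bf 4.3. Counting the fields.}

We now show that no field is lost in passing from the lattice to the DKP chain.

{\sc Proposition 7.}
{\it The subvariety $\cX(\Gamma,\Delta)$ has exactly $\area\Delta$ fields.}

{\sc Proof.} Let $K$ be the field of fractions of $A$, and $\psi=\varphi(0)$. The
variables $w$ form $f$ free orbits of $\sigma$. By (\ref{free}), $K$ has
difference transcendence degree $f$. So it is enough to show that $K$ has finite
transcendence degree over $K_\psi$.

By (c), every $\widehat U(m)$ is a block. By Propositions 6 and 2,
$\widehat U(m)=\bigoplus_kL_k(m)$. Crossing an edge changes exactly one summand,
by codimension one. We claim that an edge of the $j$-th family changes the $j$-th
summand. Take any $v\in\Gamma$ with $\rho_j(v)\neq0$ and a generic segment
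$[\xi,\xi+v]$ through this edge. The segment makes $\sum_k|\rho_k(v)|$ steps, and
in total it moves the $k$-th summand by index $\rho_k(v)$. Hence all steps
changing the $k$-th summand have the sign of $\rho_k(v)$. If our edge changes that
summand, then $\rho_j(v)\rho_k(v)>0$ for all such $v$, which forces $k=j$.

It follows that $L_j(m)=L_{j,m_j}$ depends only on $m_j$. As in Proposition 3,
these blocks are the translates of a complete flag in $G_j$ invariant under
$T_{v_j}$. The spaces $G_j$ and the maps $T_v$ are defined over $K_\psi$. So all
$U(m)$, and with them their monic generators, are defined over the field generated
over $K_\psi$ by the coordinates of the flags and their shifts. This field is
therefore $K$.

If the first coordinate $n$ of $v_j$ is nonzero, invariance of the flag shows that
its field of definition over $K_\psi$ is preserved by $\sigma^n$. Its shifts then
generate an extension of finite transcendence degree.

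In the remaining case $v_j=(0,r)$, and the flag is invariant under the linear
operator $z^r$. Let $\ell$ be the line between the values $m_j=k$ and $m_j=k+1$.
For each cell $m$ with an upper edge on $\ell$, the series $\varphi(m)$ projects to
a basis vector of $L_{j,k}/L_{j,k+1}$. By (\ref{three}), this vector is multiplied
by $\pm y^{\pm1}$ when we pass a crossing on $\ell$. Since
$\varphi(m+m^\circ)=z^r\varphi(m)$, the eigenvalue of $z^r$ on this quotient is
$\pm\prod y^{\pm1}$, taken over the crossings in one period of $\ell$. For
different $k$ these are disjoint nonempty sets of links in the chains of $\Omega$.
By (\ref{free}), the differences $y$ on different links are algebraically
independent. Hence $z^r$ has simple spectrum on $G_j$. It has finitely many
invariant flags, so they are algebraic over $K_\psi$. $\Box$

\medskip\noindent
{\bf 4.4. Inclusions.}

Consider the group of bijections $\tau$ of $\dZ$ with $\tau(k+N)=\tau(k)+N$. Each
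is a product of periodic transpositions of neighbours, followed by a shift. The
least number of transpositions is the length $\lambda(\tau)$, equal to the number
of inversions modulo $N$. One calls $\tau$ straight if
$\lambda(\tau^q)=q\lambda(\tau)$ for all $q\geq1$. The Newton vector of $\tau$
consists of the numbers $\lim(\tau^q(k)-k)/(qN)$, $k=1,\dots,N$, in decreasing
order. We use the following case of \cite[Theorem 3.1 and \S3.2]{he}, for the
split group $PGL_N$.

{\it Let $\tau$ and $\tau'$ be straight. Suppose that the partial sums of the
Newton vector of $\tau'$ do not exceed those of $\tau$, and that the total sums
are equal. Then deleting some transpositions from any reduced expression of
$\tau$ gives an element with the Newton vector of $\tau'$.}

{\sc Proposition 8.}
{\it Let $\psi$ be tidy with respect to $\Gamma$, with polygon
$\Delta'\subset\Delta$. Then $\psi=\varphi(0)$ for a solution of the linear
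problem of $\Delta$.}

{\sc Proof.} Let $\rho'_1,\dots,\rho'_{s'}$ be the sides of $\Delta'$. They lie in
$\Delta\setminus\{0\}$, so they are positive on $\gamma$. Complete $\gamma$ to a
basis $\gamma,u$ and put $N=d(\gamma)$. On a generic vertical line, number the
intersections with the arrangement by the value $|m|$ of the cell just above.
Follow the lines of the arrangement to the translate of this vertical by $u$, and
then translate back. This defines a permutation $\tau$ of period $N$. The
crossings in the strip, modulo $\gamma$, give an expression for $\tau$. Since two
lines meet at most once, the expression is reduced and $\tau$ is straight.

The Newton vector of $\tau$ has the entries $-\rho_j(u)/\rho_j(\gamma)$ with
multiplicities $\rho_j(\gamma)$. So the graph of its partial sums is the upper
boundary of $\Delta$ in the coordinates $(\rho(\gamma),-\rho(u))$. In the same way
$\Delta'$ gives a straight element $\tau'$, and the quoted theorem applies.

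At each deleted crossing and its translates by $\Gamma$, let the two lines touch
without exchanging their vertical order. The edges of the arrangement are now
divided into periodic curves running from left to right. Each curve stays at
bounded distance from a line parallel to some $\ker\rho'_k$; give it colour $k$.
Modulo $\gamma$ there are $\rho'_k(\gamma)$ curves of this colour.

Let $\Phi_k(m)$ be the signed number of curves of colour $k$ separating $0$ from
$m$. An upward step adds a unit vector to $\Phi(m)\in\dZ^{s'}$. The difference
$\Phi_k(m+\rho(v))-\Phi_k(m)$ does not depend on $m$ and is additive in $v$. It
equals $\rho'_k(\gamma)$ at $v=\gamma$. On $\ker\rho'_k$ it is bounded, hence zero.
Thus $\Phi(m+\rho(v))=\Phi(m)+\rho'(v)$. If $\varphi'$ is the solution on
$\dZ^{s'}$ given by Proposition 3, then $\varphi(m)=\varphi'(\Phi(m))$ is the
required solution. $\Box$

In particular, $\cX(\Gamma,\Delta)$ does not depend on the choice of the
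$\theta_j$.

{\sc Theorem 1.}
{\it For every subgroup $\Gamma$ of finite index in $\dZ^2$ and every admissible
polygon $\Delta$ of positive area, $\cX(\Gamma,\Delta)$ is an irreducible invariant
subvariety of the DKP chain with exactly $\area\Delta$ fields. Moreover:

1) $\cX(\Gamma,\Delta)\subset\cS_v$ if and only if $v\in\Gamma$ and
$\rho_j(v)\geq0$ for all $j$;

2) $\cX(\Gamma',\Delta')\subset\cX(\Gamma,\Delta)$ if and only if
$\Gamma\subset\Gamma'$ and $\Delta'\subset\Delta$.}

{\sc Proof.} Everything except 2) follows from Propositions 5--7. If the inclusion
in 2) holds, compare the functions $\delta$ of the two generic points. By
(\ref{rank}) and Proposition 6, $\Gamma\subset\Gamma'$ and
$\delta_{\Delta'}\leq\delta_\Delta$, so $\Delta'\subset\Delta$. Conversely, under
these conditions the generic point of $\cX(\Gamma',\Delta')$ is tidy with respect to
$\Gamma$ and has polygon $\Delta'$. Proposition 8 applies to it. $\Box$

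\section{Intersections of invariant submanifolds}

\noindent
{\bf 5.1. Description of the intersections.}

{\sc Theorem 2.}
{\it Let $V$ be any set of labels, not all proportional, and let $\Gamma$ be the
group it generates.

1) Every point of $\cS_V$ has a tidy Darboux transform in $\cS_V$.

2) If $\area\Delta_V>0$, every solution of the linear problem of $\Delta_V$ gives a
point of $\cS_V$, and every tidy point of $\cS_V$ is so obtained. The closure of
the set of tidy points is $\cX(\Gamma,\Delta_V)$. It is irreducible and has exactly
$\area\Delta_V$ fields.

3) If $\area\Delta_V=0$, every tidy point satisfies $\sigma^n\psi=\psi$ whenever
$(n,0)\in\Gamma$.}

{\sc Proof.} Part 1) is in Proposition 2. The sides of $\Delta_V$ lie in
$\Delta_V$, so they are nonnegative on $V$. By Theorem 1,
$\cX(\Gamma,\Delta_V)\subset\cS_V$, and its generic point is tidy. Conversely, the
polygon of a tidy point is contained in $\Delta_V$, so Proposition 8 applies. This
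proves 2). In case 3) the polygon is $[0,d]$. Then $\delta(\pm(n,0))=0$, so
$\sigma^nU=U$ and $\sigma^n\psi=\psi$. $\Box$

For two labels the tidy points are dense.

{\sc Theorem 3.}
{\it Let $l,l'\geq0$ and $n(l'+1)\neq n'(l+1)$. Then
$\cS_l^n\cap\cS_{l'}^{n'}=\cX(\Gamma,\Delta_V)$, where
$V=\{(n,l+1),(n',l'+1)\}$. In particular, this intersection is irreducible and has
exactly $(l+1)(l'+1)$ fields.}

{\sc Proof.} Write $v=(n,d)$ and $v'=(n',d')$ for the labels. In the dual basis,
$\Delta_V$ is the rectangle $[0,d]\times[0,d']$. We first construct a generic point
of $\cS_V$.

We use Sato's affine coordinates. The module $U$ has a unique basis
$\eta_k=z^k+\sum_{j\geq0}c_{kj}z^{-j-1}$, $k\geq0$, and $\eta_0=\psi$. Stability
under $D$ means
\begin{equation}
\partial c_{kj}=c_{k+1,j}-c_{k,j+1}+c_{k0}c_{0j}.
\label{ric}
\end{equation}
Regard the $\sigma^ic_{kj}$ as indeterminates, with the derivation (\ref{ric}).
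Then
\begin{equation}
T_v\eta_k=\eta_{k+d}+\sum_{b=0}^{d-1}\sigma^n(c_{kb})\,\eta_{d-1-b}
+\sum_{j\geq0}J^v_{kj}z^{-j-1},
\label{Teta}
\end{equation}
\[
J^v_{kj}=\sigma^nc_{k,j+d}-c_{k+d,j}-\sum_{b=0}^{d-1}\sigma^n(c_{kb})\,c_{d-1-b,j}.
\]
The intersection is defined by the ideal generated by all shifts of $J^v_{kj}$ and
$J^{v'}_{kj}$. Applying $D$ to (\ref{Teta}) shows that this ideal is stable under
$\partial$. We claim that the quotient ring $B$ is a polynomial ring.

Give $c_{kj}$ the weight $k+j$ and the relation $J^v_{kj}$ the weight $k+j+d$, and
likewise for $v'$. The quadratic terms of a relation involve only variables of
lower weight. Identify $\sigma^ic_{kj}$ with the monomial $\sigma^iX^kY^j$ in
$\dC[\sigma^{\pm1},X,Y]$. The linear part of $\sigma^iJ^v_{kj}$ becomes
$\sigma^iX^kY^jP_v$, where
\[
P_v=\sigma^nY^d-X^d .
\]
The polynomials $P_v$ and $P_{v'}$ are coprime, since a common root $X/Y$ would give
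$\sigma^{nd'}=\sigma^{n'd}$. Hence every linear dependence between the linear parts
is a multiple of $P_{v'}P_v-P_vP_{v'}=0$.

These dependences lift to the relations themselves. Apply $T_{v'}$ to (\ref{Teta})
and reduce modulo the span of the $\eta_k$. Do the same with $v$ and $v'$
exchanged. Since $T_vT_{v'}=T_{v'}T_v$, we get
\[
\sigma^{n'}J^v_{k,j+d'}-J^v_{k+d',j}\equiv\sigma^nJ^{v'}_{k,j+d}-J^{v'}_{k+d,j}
\]
modulo relations of lower weight.

Let $B_q$ be the ring defined by the variables and relations of weight at most $q$.
The relations of weight $q$ are linear equations with constant coefficients for the
variables of weight $q$, with right sides in $B_{q-1}$. We have just shown that this
linear system is consistent. So $B_q$ is a polynomial ring over $B_{q-1}$, which
proves the claim.

Thus $\eta_0$, over the field of fractions of $B$, is a generic point of $\cS_V$. By
subadditivity, its function $\delta$ is at most $\delta_{\Delta_V}$ on $\Gamma$. The
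reverse inequality holds because it specializes to the generic point of
$\cX(\Gamma,\Delta_V)$. So it is tidy, and Theorem 2 completes the proof. $\Box$

{\sc Corollary.}
{\it Every intersection $\cS_V$ has at most $d(v)d(v')$ fields, for any two
non-proportional labels $v,v'\in V$.}

\medskip\noindent
{\bf 5.2. Examples.}

{\sc Example 1.} For two labels $(n,d)$ and $(n',d')$ we have $\Sigma=\dZ^2$, and
(\ref{lat}) is the system for $dd'$ fields
\[
\partial(w_{a+1,b}-w_{a,b+1})=(w_{a+1,b}-w_{a,b+1})
(w_{a+1,b}+w_{a,b+1}-w_{a,b}-w_{a+1,b+1}),
\]
\[
w_{a+d,b}(i)=w_{a,b}(i+n),\qquad w_{a,b+d'}(i)=w_{a,b}(i+n').
\]
The case treated in \cite{sv2} has the labels $(n,1)$ and $(ln-r,l)$. There
(\ref{three}) gives
\[
z^l\sigma^{ln-r}\psi=(z\sigma^n-y_{l-1})\cdots(z\sigma^n-y_0)\psi,\qquad
y_b=w_{1,b}-w_{0,b+1},
\]
which is the spectral problem of that paper in factorized form.

{\sc Example 2.} In Example 1, put $\alpha=nd'$ and $\beta=n'd$, and suppose that
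$\gcd(\alpha,\beta,dd')=1$. Then all the fields can be listed in one sequence,
$w_{a,b}(i)=W_{a\alpha+b\beta+idd'}$, and
\[
\partial(W_{j+\alpha}-W_{j+\beta})=(W_{j+\alpha}-W_{j+\beta})
(W_{j+\alpha}+W_{j+\beta}-W_j-W_{j+\alpha+\beta}).
\]
This is the potential form of the one-field lattice on
$\cS_0^\alpha\cap\cS_0^\beta$ \cite{sv3}. By Theorem 3, the Miura transformation
$g_{dd'}$ of \cite{sv2}, which replaces $\sigma$ by $\sigma^{dd'}$, maps
$\cS_0^\alpha\cap\cS_0^\beta$ onto a dense subset of
$\cS_{d-1}^n\cap\cS_{d'-1}^{n'}$.

{\sc Example 3.} Consider $\cS_2^1\cap\cS_2^2\cap\cS_2^3$. Each of its three double
intersections has nine fields. Here $\Gamma=\dZ\times3\dZ$, and the values of
$\rho\in\Gamma^*$ on the three labels form an arithmetic progression. The polygon
$\Delta_V$ is a hexagon of area $4$, whose sides take the values $(2,1,0)$,
$(1,1,1)$ and $(0,1,2)$. Take $\theta=(\frac14,\frac12,\frac14)$, and let $p,q,r,s$
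be the fields in the cells $(0,0,0)$, $(0,1,0)$, $(1,0,0)$, $(1,1,0)$. The lattice is
\[
\begin{aligned}
\partial(r_i-q_i)&=(r_i-q_i)(r_i+q_i-p_i-s_i),\\
\partial(r_{i+1}-q_i)&=(r_{i+1}-q_i)(r_{i+1}+q_i-p_i-s_{i+1}),\\
\partial(s_{i+1}-s_i)&=(s_{i+1}-s_i)(s_{i+1}+s_i-q_i-p_{i+2}),\\
\partial(p_{i+1}-p_i)&=(p_{i+1}-p_i)(p_{i+1}+p_i-s_{i-1}-r_{i+1}).
\end{aligned}
\]
Its wave function satisfies three equations of third order:
\[
\begin{aligned}
z^3\psi(i+k)&=(D+p_{i+k}-s_i)(D+s_i-r_i)(D+r_i-p_i)\psi(i),\qquad k=1,2,\\
z^3\psi(i+3)&=(D+p_{i+3}-s_{i+1})(D+s_{i+1}-r_{i+1})(D+r_{i+1}-p_i)\psi(i).
\end{aligned}
\]
By Theorems 1 and 3, the corresponding subvariety differs from every double
intersection.

{\sc Example 4.} For $\cS_0^1\cap\cS_0^2\cap\cS_0^3$ we have $\Gamma=\dZ^2$ and
$\Delta_V=[0,d]$. So the tidy points have $a=z$, in agreement with \cite{sv3}. For
$\cS_0^n\cap\cS_1^{n+m}\cap\cS_2^{n+2m}$ with $n\neq m$, the polygon is the unit
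square in the basis dual to $(n,1),(m,1)$. So every tidy point lies in $\cS_0^m$,
although $(m,1)$ is not a sum of the given labels.

{\sc Example 5.} The Darboux transformation in Theorem 2 cannot be omitted. Let $V$
consist of all labels with $d\geq2$. Then $\Gamma=\dZ^2$ and $\Delta_V=[0,d]$, so
the tidy points do not depend on $i$. Take
\[
\psi(i)=1-\frac{1}{(x+c_i)z}
\]
with algebraically independent constants $c_i$. The module $U$ consists of the
series $e_{-1}z^{-1}+e_0+\dots\in z^{-1}K[z]$ with $e_0+(x+c_0)e_{-1}=0$. It
contains $zK[z]$, so $\psi\in\cS_V$. This point has one field. It is a Darboux
transform of the tidy point $\psi=1$.

\end{document}
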